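\documentclass[11pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=410pt,heightrounded]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\title[Sparse, heavy tailed matrices: a short proof]{A short proof of the edge transition for sparse, heavy tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a $p\times n$ random matrix with about $n^{\mu}$ nonzero entries per row, each with tail exponent $\alpha$. Auffinger and Tang proved that the top eigenvalues of $MM^*$ are Poissonian, with localized eigenvectors, when $\alpha<2(1+\mu^{-1})$, and that they stick to the Marchenko--Pastur edge, with delocalized eigenvectors, when $\alpha>2(1+\mu^{-1})$. We derive both theorems, and their Hermitian versions, from one truncation and one norm inequality. The inequality is proved from scratch, without enumerating graphs or comparing with a Gaussian matrix, by looking at the last time a closed walk leaves each vertex.
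\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the top of the spectrum of a sample covariance matrix built from sparse, heavy tailed data. Fix $\alpha>0$ and $0\le\mu\le1$. Let $x$ be a complex random variable with
\[
G(t):=\Pro(|x|>t)=L(t)t^{-\alpha},\qquad t>0,
\]
where $L$ is slowly varying at infinity, and let $y$ be an independent Bernoulli variable with mean $n^{\mu-1}$. Let $M=[m_{ij}]$ be a $p\times n$ matrix of independent copies of $xy$, where $p/n\to\rho\in(0,1]$, and put
\[
\Sigma:=MM^*.
\]
Two scales compete in this model. The largest entry of $M$ has size roughly $n^{(1+\mu)/\alpha}$, while, if $x$ has finite variance, a typical row has length of order $n^{\mu/2}$. The exponents agree at $\alpha=2(1+\mu^{-1})$.

We recall what is known. For full matrices, Poisson statistics at the edge were established by Soshnikov \cite{Sos} (Wigner matrices, $\alpha<2$) and by Auffinger, Ben Arous and P\'ech\'e \cite{ABP} (Wigner and covariance matrices, $\alpha<4$). Convergence of the top eigenvalue to the Marchenko--Pastur edge under a fourth moment is due to Yin, Bai and Krishnaiah \cite{YBK}. Benaych-Georges and P\'ech\'e \cite{BP} found the threshold $2(1+\mu^{-1})$ for Hermitian band matrices, and Auffinger and Tang \cite{AT} proved it for the model above. For related models at the threshold itself, see Han \cite{Han}.

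The proof in \cite{AT} combines four estimates for row sums over different ranges of magnitudes, an induction by interlacing, and a trace bound that imports the enumeration of canonical graphs from \cite{YBK}. Delocalization calls for a further variant of that bound, which is sketched there. Today the trace bound could be replaced by a general theorem on matrix norms, but this moves the work elsewhere. The inequalities of \cite{BvH,LvHY} rest on a comparison with Gaussian matrices and on Gaussian process theory, those of \cite{BBK,DZ} on nonbacktracking walks and an Ihara--Bass formula, and those of \cite{Tropp} on a Gaussian comparison obtained from Stahl's theorem.

Our purpose is to give a short proof that needs none of these tools. We cut the entries at a single level, given by the same formula in both regimes. The entries above it lie in distinct rows and columns. The entries below it are handled by Proposition \ref{prop:norm}, a norm inequality with the sharp leading constant. Applied with three choices of parameters, it yields the Poissonian regime, the upper bound at the edge, and delocalization. All of its combinatorics is in the last paragraph of the proof of Lemma \ref{lem:walk}. The only random matrix result quoted for the main theorems is the classical Marchenko--Pastur theorem, which supplies the lower bound at the edge, as it does in \cite{AT}.

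Several of the ideas are borrowed. Separating the large entries goes back to \cite{Sos,ABP}, and concluding by Weyl's inequality follows \cite{HM,BCHJ,Han}. Deducing delocalization from a union bound over submatrices is the strategy of \cite{BP,AT}. Proposition \ref{prop:norm} is not new as an inequality; bounds of this kind with better error terms are in \cite{BvH,LvHY}. Its proof belongs to the method of F\"uredi and Koml\'os \cite{FK}, in which ambiguous returns of a walk are charged to its exceptional steps (see also \cite{YBK,Vu}). The closest version we know is that of Hsieh, Kothari, Potechin and Xu \cite{HKPX}, who assign factors to individual steps and keep track of potential unforced returns. What we add is the last-departure argument, which makes such tracking unnecessary, and the reduction of both theorems to the resulting bound.

We write $\lambda_l(A)$ for the $l$-th largest eigenvalue of a Hermitian matrix $A$, and $\bv_l(A)$ for an associated unit eigenvector. The symbol $\|\cdot\|$ is the Euclidean norm or the operator norm, and $\be_1,\be_2,\dots$ is the standard basis. If $I$ is a set of indices, $A_I$ consists of the rows of $A$ indexed by $I$, and likewise for vectors. The moduli of the entries of $M$, in decreasing order, are $T_l=|m_{i_lj_l}|$, $l\ge1$, with ties broken by any fixed rule. We write $Z_n=o_P(a_n)$ if $Z_n/a_n\to0$ in probability, and we read $\mu^{-1}=\infty$ when $\mu=0$.

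Section \ref{sec:main} contains the statements. The lemmas are in Section \ref{sec:lemmas}, and the theorems are deduced from them in Section \ref{sec:proofs}. Section \ref{sec:herm} treats Hermitian matrices.

\section{Main results}\label{sec:main}

The largest entries of $M$ live on the scale
\[
c_n:=\inf\Big\{t: G(t)\le \frac1{pn^{\mu}}\Big\}.
\]
By the basic properties of regularly varying functions \cite[Section 1.5]{BGT}, we have $G(t)=t^{-\alpha+o(1)}$ as $t\to\infty$, $c_n=n^{(1+\mu)/\alpha+o(1)}$, and $pn\,\Pro(|m_{11}|>tc_n)\to t^{-\alpha}$ for each $t>0$. The Poisson limit theorem for multinomial counts then gives, for every $l$,
\begin{equation}\label{eq:evt}
c_n^{-1}(T_1,\dots,T_l)\longrightarrow(\xi_1,\dots,\xi_l)\quad\text{in distribution},
\end{equation}
where $\xi_1>\xi_2>\dots>0$ are the points of a Poisson process with intensity $\alpha t^{-1-\alpha}$.

The next two statements are Theorems 2.1 and 2.2 of \cite{AT}. Below the threshold, each top eigenpair comes from a single entry.

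\begin{theorem}\label{thm:poisson}
Let $0<\alpha<2(1+\mu^{-1})$. If $\alpha\ge1+\mu^{-1}$, assume that $\E x=0$. Then, for every fixed $l\ge1$,
\[
\frac{\lambda_l(\Sigma)}{|m_{i_lj_l}|^2}\toP1
\qquad\text{and}\qquad
\|\bv_l(\Sigma)-\be_{i_l}\|\toP0,
\]
where the phase of $\bv_l(\Sigma)$ is chosen to make its $i_l$-th coordinate nonnegative.
\end{theorem}

Together with \eqref{eq:evt}, this shows that $\sum_i\delta_{\lambda_i(\Sigma)/c_n^2}$ converges in distribution to the Poisson process on $(0,\infty)$ with intensity $\frac\alpha2t^{-1-\alpha/2}$.

Above the threshold, the bulk dominates. Call a unit vector $\bv$ \emph{$(N,\eta)$-localized} if $\|\bv_I\|^2>1-\eta$ for some set $I$ of $N$ coordinates.

\begin{theorem}\label{thm:edge}
Let $\alpha>2(1+\mu^{-1})$, $\E x=0$ and $\E|x|^2=1$. Then, for every fixed $l\ge1$,
\[
\frac{\lambda_l(\Sigma)}{n^\mu}\toP(1+\sqrt\rho)^2 .
\]
Moreover, the constants
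\[
\kappa:=\frac12\Big(\frac\mu2-\frac{\mu+3/4}{\alpha}\Big),\qquad \eta_0:=1-\frac1{(1+\sqrt\rho)^2}
\]
are positive, and for all $0<\beta<\kappa$ and $0<\eta<\eta_0$,
\[
\Pro\big(\bv_l(\Sigma)\text{ is }(\lfloor p^\beta\rfloor,\eta)\text{-localized}\big)\to0 .
\]
\end{theorem}

\begin{rem}
The statement in \cite{AT} asserts only that suitable $\beta,\eta_0>0$ exist. The values above fall out of the proof, and we do not claim that they are optimal.
\end{rem}

\section{Some auxiliary lemmas}\label{sec:lemmas}

\subsection{Large and small entries}

Throughout, the truncation level is
\[
\tau:=n^{(\mu+3/4)/\alpha}=c_n\,n^{-1/(4\alpha)+o(1)} .
\]
Let $\hat M$ have entries $\hat m_{ij}=m_{ij}\one_{\{|m_{ij}|\le\tau\}}$, and write
\begin{equation}\label{eq:split}
M=B+X+\E\hat M,\qquad B:=M-\hat M,\qquad X:=\hat M-\E\hat M .
\end{equation}
The entries of $X$ are i.i.d., centered, and bounded in modulus by $2\tau$.

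\begin{lem}\label{lem:split}
For all $\alpha>0$ and $0\le\mu\le1$, the following hold.
\begin{enumerate}[\normalfont(a)]
\item With probability tending to one, no row or column of $B$ has two nonzero entries. In that case $BB^*$ is diagonal, its nonzero entries are the numbers $(BB^*)_{i_ri_r}=T_r^2$ with $T_r>\tau$, and $\|B\|\le T_1$.
\item $n\,\E|X_{11}|^2\le n^{o(1)}\max(n^\mu,\tau^2)$ and $\|\E\hat M\|\le n^{o(1)}\max(n^\mu,\tau)$.
\item If $\alpha>1$ and $\E x=0$, then $\|\E\hat M\|=o(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part uses $n^\mu\tau^{-\alpha}=n^{-3/4}$.

(a) An entry of $B$ is nonzero with probability $n^{\mu-1}G(\tau)=n^{-7/4+o(1)}$. There are $O(n^3)$ pairs of entries sharing a row or a column, and $n^{3-7/2+o(1)}\to0$.

(b) For $s=1,2$,
\[
n\,\E|\hat m_{11}|^s\le n^\mu\int_0^\tau st^{s-1}G(t)\,dt\le n^{\mu+o(1)}\max(1,\tau^{s-\alpha})\le n^{o(1)}\max(n^\mu,\tau^s).
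\]
Now use $\E|X_{11}|^2\le\E|\hat m_{11}|^2$ and $\|\E\hat M\|=\sqrt{pn}\,|\E\hat m_{11}|$.

(c) Since $x$ is centered,
\[
n|\E\hat m_{11}|\le n^\mu\,\E|x|\one_{\{|x|>\tau\}}=n^\mu\Big(\tau G(\tau)+\int_\tau^\infty G(t)\,dt\Big)\le \tau\,n^{-3/4+o(1)}.\qedhere
\]
\end{proof}

\subsection{An upper bound on the norm}

Let $H$ be a Hermitian matrix whose entries on and above the diagonal are independent and centered, with $|H_{uv}|\le\delta^2$ for some $0<\delta\le1$. A \emph{walk} is a sequence of indices, or vertices, $u_0,\dots,u_{2k}$. Its $t$-th step goes from $u=u_{t-1}$ to $v=u_t$ and \emph{crosses} the unoriented edge $\{u,v\}$. We give this step a type and a weight, both determined by $u_0,\dots,u_t$.
\begin{itemize}
\item It is an \emph{innovation} if $v\notin\{u_0,\dots,u_{t-1}\}$. Its weight is then $\E|H_{uv}|^2$.
\item It is \emph{forced} if there is a unique edge at $u$ that the earlier steps have crossed exactly once, and this edge is $\{u,v\}$. Its weight is then $1$.
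\item Otherwise it is \emph{irregular}, and its weight is $\delta$.
\end{itemize}
The weight of a walk is the product of the weights of its steps.

\begin{lem}\label{lem:walk}
If $u_{2k}=u_0$, then $|\E\, H_{u_0u_1}H_{u_1u_2}\cdots H_{u_{2k-1}u_{2k}}|$ is at most the weight of the walk.
\end{lem}

\begin{proof}
We may assume that no edge is crossed exactly once by the whole walk, since otherwise the expectation vanishes. Let $N$ be the number of innovations. They cross $N$ distinct edges. Set aside the first two crossings of each of these edges, and call the remaining $s=2k-2N$ steps \emph{extra}. Bounding the factor of each extra step by $\delta^2$ and using independence, we get
\[
|\E\, H_{u_0u_1}\cdots H_{u_{2k-1}u_{2k}}|\le\delta^{2s}\prod_{\text{innovations }u\to v}\E|H_{uv}|^2 .
\]
As $\delta\le1$, it suffices to show that at most $2s$ steps are irregular.

The walk visits $N$ vertices $u\ne u_0$. For each of them, consider the last step that leaves $u$. No edge at $u$ is crossed afterwards. By our assumption, this step is therefore not the first crossing of its edge, and no other edge at $u$ has been crossed exactly once at that time. So if the step is a second crossing, it is forced; if it is a later crossing, it is extra. Hence at least $N-s$ steps are forced, and at most $2k-N-(N-s)=2s$ are irregular.
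\end{proof}

\begin{prop}\label{prop:norm}
Let $Y$ be a $p\times n$ matrix with independent, centered, complex entries. Suppose that $a,b,\delta>0$ satisfy
\[
\max_i\sum_j\E|Y_{ij}|^2\le a^2,\qquad \max_j\sum_i\E|Y_{ij}|^2\le b^2,\qquad \max_{i,j}|Y_{ij}|\le\delta^2\sqrt{ab}.
\]
Then, for $0<\epsilon\le1$,
\[
\Pro\big(\|Y\|\ge(1+3\epsilon)(a+b)\big)\le4p\,e^{-\epsilon^2/(2\delta)} .
\]
The same holds, with $a=b$, if instead $Y$ is Hermitian and its entries on and above the diagonal are independent and centered.
\end{prop}

\begin{proof}
Rescale so that $ab=1$; then $(a^2+1)(b^2+1)=(a+b)^2$. Put $k=\lfloor\epsilon/(2\delta)\rfloor$. If $k=0$ the asserted bound exceeds $1$, so assume that $k\ge1$, which implies $\delta\le1$.

Apply Lemma \ref{lem:walk} to $H=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, whose indices are the rows and the columns of $Y$. It shows that $\E\Tr(YY^*)^k$ is at most the total weight of all walks of length $2k$, closed or not, that start at a row and alternate between rows and columns. Whatever the past of such a walk, the possible next steps from a row have total weight at most $a^2+1+2k\delta$. Indeed, the innovations contribute at most $a^2$, at most one step is forced, and an irregular step leads to one of the at most $2k$ vertices already visited. From a column, the total is at most $b^2+1+2k\delta$. Summing over $u_{2k},u_{2k-1},\dots,u_0$ in this order and using $2k\delta\le\epsilon$, we find
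\[
\E\|Y\|^{2k}\le\E\Tr(YY^*)^k\le p\,(a^2+1+\epsilon)^k(b^2+1+\epsilon)^k\le p\,\big[(1+\epsilon)(a+b)\big]^{2k}.
\]
Since $1+3\epsilon\ge(1+\epsilon)^2$ and $\log(1+\epsilon)\ge\epsilon/2$, Markov's inequality bounds the probability by
\[
p(1+\epsilon)^{-2k}\le p(1+\epsilon)^{2-\epsilon/\delta}\le4p\,e^{-\epsilon^2/(2\delta)}.
\]
In the Hermitian case, take $H=Y$ and sum over all walks.
\end{proof}

\subsection{Perturbation of an eigenpair}

The following fact is standard.

\begin{lem}\label{lem:perturb}
Let $A$ and $D$ be Hermitian matrices of the same size, greater than $l$. Put $\Delta=\|A-D\|$ and $g=\min_{r\le l}\big(\lambda_r(D)-\lambda_{r+1}(D)\big)$. Then
\[
|\lambda_l(A)-\lambda_l(D)|\le\Delta,\qquad g^2\big(1-|\langle\bv_l(A),\bv_l(D)\rangle|^2\big)\le4\Delta^2 .
\]
\end{lem}

\begin{proof}
The first bound is Weyl's inequality. It implies $\|(D-\lambda_l(D))\bv_l(A)\|\le2\Delta$. Expanding $\bv_l(A)$ in an orthonormal eigenbasis of $D$ gives the second.
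\end{proof}

\subsection{The limiting spectral distribution}

We use the Marchenko--Pastur theorem in its Lindeberg form \cite[Theorem 3.10]{BS}.

\begin{theorem}\label{thm:MP}
For each $n$, let $z_n$ be a complex random variable, and suppose that
\begin{equation}\label{eq:lindeberg}
\E z_n=0,\qquad\E|z_n|^2=1,\qquad \E|z_n|^2\one_{\{|z_n|\ge\epsilon\sqrt n\}}\to0\quad\text{for all }\epsilon>0 .
\end{equation}
Let $Z$ be a $p\times n$ matrix of independent copies of $z_n$, with $p/n\to\rho\in(0,1]$. Then the empirical spectral distribution of $ZZ^*/n$ converges weakly, in probability, to the Marchenko--Pastur law, whose support is $[(1-\sqrt\rho)^2,(1+\sqrt\rho)^2]$.
\end{theorem}

\section{Proofs of the main theorems}\label{sec:proofs}

Both proofs start from \eqref{eq:split}. In the first regime only $B$ matters, and in the second only $X$ does.

\subsection{Proof of Theorem \ref{thm:poisson}}

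\subsubsection{Removing the small entries}\label{sec:small}
The hypothesis on $\alpha$ says that $\mu/2<(1+\mu)/\alpha$, so we can fix $\gamma$ with
\[
\max\Big(\frac\mu2,\frac{\mu+3/4}\alpha\Big)<\gamma<\frac{1+\mu}\alpha .
\]
By Lemma \ref{lem:split}(b), for large $n$ Proposition \ref{prop:norm} applies to $X$ with $a=b=n^\gamma$ and $\delta^2=2\tau n^{-\gamma}$. This $\delta$ decays like a power of $n$, so taking $\epsilon=1$ gives $\Pro(\|X\|\ge8n^\gamma)\to0$. Thus $\|X\|=o_P(c_n)$.

We also have $\|\E\hat M\|=o(c_n)$. If $\alpha<1+\mu^{-1}$, that is, if $\mu<(1+\mu)/\alpha$, this follows from Lemma \ref{lem:split}(b). Otherwise $\alpha\ge2$ and $\E x=0$, and it follows from Lemma \ref{lem:split}(c). Therefore
\begin{equation}\label{eq:MB}
\|M-B\|=o_P(c_n).
\end{equation}

\subsubsection{Eigenvalues and eigenvectors}
We apply Lemma \ref{lem:perturb} to $A=\Sigma$ and $D=BB^*$. Since $\tau=o(c_n)$, \eqref{eq:evt} gives $\Pro(T_{l+1}>\tau)\to1$. Hence, by Lemma \ref{lem:split}(a), with probability tending to one we have $\lambda_r(D)=T_r^2$ for all $r\le l+1$, we may take $\bv_l(D)=\be_{i_l}$, and
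\[
\Delta=\|MM^*-BB^*\|\le2T_1\|M-B\|+\|M-B\|^2 .
\]
By \eqref{eq:evt} and \eqref{eq:MB}, $\Delta=o_P(c_n^2)$. By \eqref{eq:evt} again, $T_l^2/c_n^2$ and $g/c_n^2$ converge in distribution to strictly positive random variables. So $\Delta/T_l^2$ and $\Delta/g$ tend to zero in probability, and the lemma yields
\[
\frac{\lambda_l(\Sigma)}{T_l^2}\toP1,\qquad \|\bv_l(\Sigma)-\be_{i_l}\|^2=2-2|\langle\bv_l(\Sigma),\be_{i_l}\rangle|\toP0 .
\]
This proves Theorem \ref{thm:poisson}.\qed

\subsection{Proof of Theorem \ref{thm:edge}}

\subsubsection{Removing the large entries}\label{sec:large}
Now $\mu>0$, $\alpha>4$ and $(1+\mu)/\alpha<\mu/2$. In particular, $\kappa>0$ and $c_n=o(n^{\mu/2})$. By Lemma \ref{lem:split}(a), (c) and \eqref{eq:evt},
\begin{equation}\label{eq:MX}
\|M-X\|\le\|B\|+\|\E\hat M\|=o_P(n^{\mu/2}).
\end{equation}
The entries of $X$ have variance at most $n^{\mu-1}$ and modulus at most $2\tau=2n^{\mu/2-2\kappa}$. Fix $r>0$ and $0<\epsilon\le1$, and let $I$ be any deterministic set of at most $rn$ rows. Proposition \ref{prop:norm} applies to $X_I$ with $a=n^{\mu/2}$, $b=\sqrt r\,n^{\mu/2}$ and $\delta=\sqrt2\,r^{-1/8}n^{-\kappa}$. It gives
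\begin{equation}\label{eq:rows}
\Pro\big(\|X_I\|\ge(1+3\epsilon)(1+\sqrt r)\,n^{\mu/2}\big)\le4p\,e^{-Cn^\kappa},
\end{equation}
where $C>0$ depends only on $r$ and $\epsilon$.

\subsubsection{Eigenvalues}
In \eqref{eq:rows}, let $I$ be the set of all rows; this is allowed for any $r>\rho$ once $n$ is large. Since $r>\rho$ and $\epsilon$ are arbitrary, \eqref{eq:MX} gives
\[
\lambda_l(\Sigma)\le\|M\|^2\le\big((1+\sqrt\rho)^2+o_P(1)\big)n^\mu .
\]
For the lower bound, the variables $z_n=n^{(1-\mu)/2}xy$ satisfy \eqref{eq:lindeberg}, because
\[
\E|z_n|^2\one_{\{|z_n|\ge\epsilon\sqrt n\}}=\E|x|^2\one_{\{|x|\ge\epsilon n^{\mu/2}\}}\to0 .
\]
By Theorem \ref{thm:MP}, for each $t<(1+\sqrt\rho)^2$ the proportion of eigenvalues of $\Sigma/n^\mu$ above $t$ has a positive limit in probability. Hence $\Pro(\lambda_l(\Sigma)>tn^\mu)\to1$.

\subsubsection{Eigenvectors}
Let $I$ range over the sets of $\lfloor p^\beta\rfloor$ rows. There are at most $\exp(p^\beta\log p)$ of them. Since $\beta<\kappa<1$, the bound \eqref{eq:rows} applies to each of them with any fixed $r>0$ once $n$ is large, and its sum over $I$ tends to zero. As $r$ and $\epsilon$ are arbitrary and $\|M_I-X_I\|\le\|M-X\|$, we obtain
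\[
\max_I\|M_I\|\le(1+o_P(1))\,n^{\mu/2}.
\]
Write $\lambda=\lambda_l(\Sigma)$ and $\bv=\bv_l(\Sigma)$. We have $\lambda\bv_I=M_IM^*\bv$ and $\|M^*\bv\|^2=\lambda$. Therefore
\[
\max_I\|\bv_I\|^2\le\frac{\max_I\|M_I\|^2}{\lambda}\le\frac1{(1+\sqrt\rho)^2}+o_P(1)=1-\eta_0+o_P(1).
\]
If $\eta<\eta_0$, the right side is less than $1-\eta$ with probability tending to one. This proves Theorem \ref{thm:edge}.\qed

\section{Hermitian matrices}\label{sec:herm}

The same lemmas give Theorems 5.1 and 5.2 of \cite{AT}. In this section $M$ is an $n\times n$ Hermitian matrix whose entries on and above the diagonal are independent copies of $xy$; in particular, $x$ is real. Their ordered moduli are again denoted by $T_l=|m_{i_lj_l}|$. If $c_n$ is defined with $(n+1)/2$ in place of $p$, then \eqref{eq:evt} holds unchanged.

\begin{theorem}
Fix $l\ge1$.
\begin{enumerate}[\normalfont(a)]
\item Under the hypotheses of Theorem \ref{thm:poisson}, $\lambda_l(M)/T_l\toP1$ and, for a suitable choice of phase,
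\[
\Big\|\bv_l(M)-\frac{\be_{i_l}+\operatorname{sgn}(m_{i_lj_l})\,\be_{j_l}}{\sqrt2}\Big\|\toP0 .
\]
\item Under the hypotheses of Theorem \ref{thm:edge}, $\lambda_l(M)/n^{\mu/2}\toP2$. If $0<\beta<\kappa$ and $0<\eta<1/2$, then with probability tending to one, no unit eigenvector whose eigenvalue satisfies $|\lambda|\ge\sqrt{2\eta}\,\|M\|$ is $(\lfloor n^\beta\rfloor,\eta)$-localized.
\end{enumerate}
\end{theorem}

\begin{proof}
Decompose $M$ as in \eqref{eq:split}. Parts (b) and (c) of Lemma \ref{lem:split} are unchanged. So is the union bound in part (a), since the entries within a row are independent. Moreover, $B$ has a nonzero diagonal entry with probability at most $n^{-3/4+o(1)}$. Thus, with probability tending to one, $B$ is a direct sum of a zero matrix and of the blocks
\[
\begin{pmatrix}0&m_{i_rj_r}\\m_{i_rj_r}&0\end{pmatrix},\qquad T_r>\tau,
\]
whose eigenvalues are $\pm T_r$.

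(a) The argument of Section \ref{sec:small}, with the Hermitian case of Proposition \ref{prop:norm}, gives $\|M-B\|=o_P(c_n)$. With probability tending to one, $\lambda_r(B)=T_r$ for $r\le l+1$, and $\bv_l(B)$ can be taken to be the vector in the statement. Apply Lemma \ref{lem:perturb} to $A=M$ and $D=B$, and use \eqref{eq:evt}.

(b) As in Section \ref{sec:large}, $\|M-X\|=o_P(n^{\mu/2})$. Let $X_{II}$ denote the principal submatrix indexed by $I$. If $|I|\le rn$, Proposition \ref{prop:norm} with $a=b=\sqrt r\,n^{\mu/2}$ gives
\begin{equation}\label{eq:principal}
\Pro\big(\|X_{II}\|\ge2(1+3\epsilon)\sqrt r\,n^{\mu/2}\big)\le4n\,e^{-Cn^\kappa},\qquad C=C(r,\epsilon)>0 .
\end{equation}
Taking $r=1$ shows that $\|M\|\le(2+o_P(1))n^{\mu/2}$. For the lower bound on $\lambda_l(M)$ we use Wigner's theorem \cite[Theorem 2.9]{BS}: if the entries of a Hermitian matrix $Z$ on and above the diagonal are i.i.d.\ and satisfy \eqref{eq:lindeberg}, then the empirical spectral distribution of $Z/\sqrt n$ converges in probability to the semicircle law on $[-2,2]$. It applies to $Z=n^{(1-\mu)/2}M$, and so $\lambda_l(M)/n^{\mu/2}\toP2$.

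Next, summing \eqref{eq:principal} over the sets of size $\lfloor n^\beta\rfloor$, with $r$ arbitrarily small, gives $\max_I\|M_{II}\|=o_P(n^{\mu/2})$. Suppose that $M\bv=\lambda\bv$, $\|\bv\|=1$ and $\|\bv_I\|^2>1-\eta$ for such a set $I$. Restricting the eigenvalue equation to $I$ yields $|\lambda|\sqrt{1-\eta}\le\|M_{II}\|+\sqrt\eta\,\|M\|$. If also $|\lambda|\ge\sqrt{2\eta}\,\|M\|$, then
\[
\sqrt\eta\,\big(\sqrt{2-2\eta}-1\big)\|M\|\le\max_I\|M_{II}\| .
\]
The constant on the left is positive and $\|M\|/n^{\mu/2}\toP2$, so the probability of this inequality tends to zero.
\end{proof}

\end{document}
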